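\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\class}{\mathsf}
\newcommand{\alg}{\mathbf}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\SL}[1]{\class{SL}_{#1}}
\newcommand{\SLplus}[1]{\class{SL}^{+}_{#1}}
\newcommand{\BA}[1]{\class{BA}_{#1}}
\newcommand{\K}{\class{K}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title[Universality of filter classes of upsets]{Universality of filter classes of upsets of semilattices and Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\v{r}enosil proved that the finitary filter classes of upsets of distributive lattices form a countable chain. He conjectured that upsets of meet semilattices also have a tractable classification, while upsets of Boolean algebras do not. We show that both problems are as complicated as local finiteness allows. The lattices of subclasses of locally finite logics and quasivarieties share a property which we call sequential lower boundedness. We prove that an algebraic lattice has this property if and only if it is a complete sublattice of the lattice of finitary logical classes of upsets of Boolean algebras, and if and only if it is a complete homomorphic image of an interval in the corresponding lattice for semilattices. This confirms the conjecture for Boolean algebras and refutes it for semilattices. Moreover, apart from the $n$-filters and two exceptional cases, the logic of an upset of a finite semilattice is always $\mathsf{coNP}$-complete and not finitely axiomatizable.
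\end{abstract}

\maketitle

\section{Introduction}

Upward closed sets (upsets) of distributive lattices can be classified completely by the finitary rules which they satisfy. A family of upsets closed under homomorphic preimages, intersections, and directed unions is called a finitary filter class. P\v{r}enosil~\cite{prenosil} proved that each proper non-trivial such family consists of all \emph{$n$-filters} for some $n$. For $n \geq 1$ these are the upsets which satisfy the rule of \emph{$n$-adjunction}:
\begin{align*}
  \Big\{ \bigwedge_{j \neq i} x_j \Bigm| 1 \leq i \leq n+1 \Big\} \vdash x_1 \wedge \dots \wedge x_{n+1}.
\end{align*}

Does any classification survive if we add complements, or if we remove joins? These are the two main problems left open in~\cite{prenosil}. It is conjectured there that Boolean algebras admit no tractable classification, although the number of their filter classes is left undetermined. For meet semilattices the conjecture is the opposite one: substitution instances of $n$-adjunction should axiomatize every finitary filter class. We settle both problems. The first conjecture is true and the second is false, even for \emph{logical classes}, which are the filter classes axiomatized without equality.

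How complicated could these classifications be? There is one general constraint. Over a locally finite variety, the lattice of finitary logical classes is generated by a sequence in which each non-trivial join cover of a term can be refined to a cover by earlier terms. We call such lattices \emph{sequentially lower bounded}. The finite ones are the familiar finite lower bounded lattices. Our main result (Theorem~\ref{thm: main}) says that each of the two problems attains this bound. Up to isomorphism,
\begin{align*}
  \parbox{0.85\textwidth}{the complete sublattices of the lattice of logical classes of upsets of Boolean algebras are exactly the sequentially lower bounded lattices,}
\end{align*}
and
\begin{align*}
  \parbox{0.85\textwidth}{the algebraic complete homomorphic images of intervals in the lattice of logical classes of upsets of semilattices are exactly the sequentially lower bounded lattices.}
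\end{align*}
It suffices to use $2$-filters in the first case and $3$-filters in the second. Each of the two problems thus contains the problem of describing the extensions of an arbitrary finite-valued logic, as well as the subquasivarieties of an arbitrary locally finite quasivariety. Both lattices have the cardinality of the continuum and satisfy no non-trivial lattice identity. The difference between the two statements is real: some finite lower bounded lattice does not embed into the lattice of classes of upsets of semilattices (Theorem~\ref{thm: no embedding}).

The $n$-filters nevertheless keep a special position. We show that the logical class generated by an upset of a finite semilattice is finitely axiomatizable only if it is the class of all $n$-filters, the trivial class, or one further class. In all other cases its logic is $\mathsf{coNP}$-complete (Theorem~\ref{thm: dichotomy}).

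The chain of logics of $n$-filters on semilattices goes back to Font and Moraschini~\cite{font+moraschini}. P\v{r}enosil~\cite{prenosil-belnap} used graph homomorphisms to obtain continuum many extensions of Belnap--Dunn logic, and we borrow this idea for Boolean algebras. Lehtonen~\cite{lehtonen} found uncountable lattices of clonoids of Boolean functions, but these involve arbitrary functions, whereas upsets correspond to monotone ones. The connection between lower boundedness and locally finite quasivarieties is well known~\cite{fkn,gorbunov}. So is the theorem of Repnitski\u{\i}~\cite{repnitskii} and Adaricheva~\cite{adaricheva} that finite lower bounded lattices embed into lattices of subsemilattices, of which Lemma~\ref{lemma: decomposition} is a version. The standard notion of universality in this area, $Q$-universality~\cite{adams+dziobiak}, concerns homomorphic images of sublattices. For locally finite classes our two theorems need only one of these operations each. Our encodings use the method of rigid gadgets~\cite{pultr+trnkova,hell+nesetril}, combined for semilattices with the parity argument behind Sperner's lemma.

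\section{Logical classes}

A \emph{structure} is a pair $\pair{\alg{A}}{F}$, where $\alg{A}$ belongs to a fixed locally finite variety and $F \subseteq \alg{A}$. A \emph{rule} $\Gamma \vdash \varphi$ consists of a finite set of terms and a term. It holds in $\pair{\alg{A}}{F}$ if each valuation which sends $\Gamma$ into $F$ also sends $\varphi$ into $F$. A \emph{logical class} is a class of structures axiomatized by rules. These are the finitary logical classes of \cite[Section~4]{prenosil}. We consider no others, so we omit the adjective. Each logical class is a finitary filter class.

The logical class \emph{generated} by a family of structures is axiomatized by the rules which hold throughout the family. The logical subclasses of $\K$ form a complete lattice $\Lambda(\K)$, which is dual to the lattice of finitary extensions of the logic of $\K$. Its least element is the \emph{trivial} class, where $F$ is always the whole algebra.

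We write $\SL{\infty}$ and $\SL{n}$ for the classes of meet semilattices equipped with an upset and with an $n$-filter, where a $0$-filter is either empty or total. The classes $\BA{\infty}$ and $\BA{n}$ consist of Boolean algebras equipped with a non-empty upset and with a non-empty $n$-filter. Every finitary filter subclass of $\BA{\infty}$ is a logical class~\cite[Section~7]{prenosil}.

An element $a \notin F$ of $\pair{\alg{A}}{F}$ is \emph{separated} by $\pair{\alg{B}}{G}$ if there is a homomorphism $h \colon \alg{A} \to \alg{B}$ with $h[F] \subseteq G$ and $h(a) \notin G$.

\begin{fact} \label{fact: separation}
Each logical class is generated by its structures on finitely generated free algebras. If $\alg{A}$ is a retract of such an algebra, then $\pair{\alg{A}}{F}$ lies in the class generated by a family $\mathcal{G}$ if and only if each $a \notin F$ is separated by a member of $\mathcal{G}$.
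\end{fact}

\begin{proof}
A rule which fails in $\pair{\alg{B}}{G}$ fails in a preimage of $G$ on a finitely generated free algebra. This proves the first claim. If each $a \notin F$ is separated, then $F$ is an intersection of preimages of designated sets of members of $\mathcal{G}$, so $\pair{\alg{A}}{F}$ lies in the generated class. Conversely, suppose that it lies there. If $\alg{A}$ is free, then $F \vdash a$ can be read as a rule. It fails in $\pair{\alg{A}}{F}$, hence in a member of $\mathcal{G}$, which therefore separates $a$. For a retract, apply this to the preimage of $F$ under the retraction and restrict the resulting homomorphism to $\alg{A}$.
\end{proof}

A \emph{complete sublattice} is a non-empty subset closed under non-empty joins and meets. A \emph{complete homomorphism} is a map which preserves them.

\section{Sequentially lower bounded lattices}

We first introduce the lattices which appear in the main theorem. We then represent each of them by a sequence of finite lattices.

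\subsection{Defining lower bases}

A subset $Y$ of a complete lattice \emph{refines} $X$ if each element of $Y$ lies below an element of $X$. The set $X$ \emph{covers} $p$ if $p \leq \bigvee X$. A \emph{lower basis} of a complete lattice $L$ is a sequence $p_1, p_2, \dots$ such that each element of $L$ is a join of terms of the sequence and
\begin{align*}
  \text{each cover of $p_n$ is refined by a cover of $p_n$ contained in $\{p_1, \dots, p_n\}$.}
\end{align*}
Thus if $p_n \leq \bigvee X$, then either $p_n$ lies below an element of $X$, or it is covered by those earlier terms which do. We allow repetitions and zero terms. A lattice with a lower basis is called \emph{sequentially lower bounded}. Each $p_n$ is compact, so such a lattice is algebraic. A finite lattice has a lower basis if and only if its join dependency relation has no cycles, that is, if and only if it is lower bounded~\cite[Chapter~II]{fjn}.

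\begin{fact} \label{fact: examples}
Each lattice $\Lambda(\K)$ is sequentially lower bounded. So is the lattice of subquasivarieties of each locally finite quasivariety.
\end{fact}

\begin{proof}
List the structures $\pair{\alg{A}}{F} \in \K$ on finitely generated free algebras, first by the number of generators and then so that larger sets $F$ precede smaller ones. Let $p_n$ be the class generated by the $n$-th structure $\pair{\alg{A}}{F}$. If $p_n \leq \bigvee_i \K_i$, then by Fact~\ref{fact: separation} the set $F$ is an intersection of sets $F'$ such that $\pair{\alg{A}}{F'}$ lies in some $\K_i$. Either $F$ is one of these sets, or all of them occur earlier in the list. For quasivarieties, use relative congruences of free algebras instead of the sets $F$.
\end{proof}

\begin{fact} \label{fact: closure}
Sequential lower boundedness is inherited by countable products, by complete sublattices, and by those complete homomorphic images which are algebraic.
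\end{fact}

\begin{proof}
For products, interleave the bases of the factors. If $M$ is a complete sublattice of $L$, replace each $p_n$ by the least element of $M$ above it, or by the bottom of $M$ if there is none. This yields a lower basis of $M$.

Now let $\pi \colon L \to M$ be a surjective complete homomorphism with $M$ algebraic. Let $\beta(y)$ be the least preimage of $y \in M$. Then $\beta$ preserves joins and compactness, and $\gamma \assign \beta\pi$ is a join-preserving map with $\gamma(x) \leq x$. Suppose that $b = \gamma(b)$ is a join of some of $p_1, \dots, p_n$, and let $X$ cover $b$. Among the antichains in $\{p_1, \dots, p_n\}$ which cover $b$ and refine $X$, pick $Y$ minimal with respect to refinement. The set $\gamma[Y]$ also covers $b$, so some such antichain refines it, and by minimality this antichain is $Y$. Each $p \in Y$ thus satisfies $p \leq \gamma(p') \leq p'$ for some $p' \in Y$. Hence $p = p' = \gamma(p)$.

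Put $q_n \assign \pi(p_n)$ if $\gamma(p_n) = p_n$ and $q_n \assign 0$ otherwise. Taking $b = \beta(y)$ and $X = \{b\}$ shows that each compact $y \in M$ is a join of terms $q_i$. Taking $b = p_n$ and $X = \beta[Z]$ for a cover $Z$ of $q_n \neq 0$ gives the refinement property.
\end{proof}

Algebraicity is not automatic here: the real unit interval is a complete homomorphic image of the lattice of downsets of $\mathbb{Q}$.

\subsection{Representing lower bases} \label{subsec: representing}

Fix a complete lattice $L$ with a lower basis $p_1, p_2, \dots$. We recursively define disjoint finite lattices $P_n$ and assign a \emph{value} $\nu(x) \in L$ to each $x \in P_n$. Call a tuple $x \in P_1 \times \dots \times P_{n-1}$ \emph{full} if
\begin{align*}
  p_n \leq \bigvee \set{p_i}{i < n \text{ and } x_i = 1_i},
\end{align*}
where $1_i$ is the top of $P_i$. (For $n = 1$ there is just the empty tuple.) The full tuples form an upset. The lattice $P_n$ consists of the tuples which are not full, together with a new top element $1_n$. We set $\nu(1_n) \assign p_n$ and $\nu(x) \assign \bigvee_{i<n} \nu(x_i)$ for $x \neq 1_n$.

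Sending the full tuples to $1_n$ yields a map from the product to $P_n$ which preserves finite joins, including the empty join. The image of each tuple $x$ has value at most $\bigvee_i \nu(x_i)$. It follows by induction that
\begin{align*}
  \nu(0) & = 0, & \nu(x \vee y) & \leq \nu(x) \vee \nu(y).
\end{align*}

A \emph{reduction} is a map $h \colon \down z \to P_n$, where $z \in P_m$, which preserves finite joins and satisfies $\nu(h(y)) \leq \nu(y)$ for all $y \leq z$. Composites and pointwise joins of reductions are reductions. For $i < n$ there are two basic examples. The map $\iota_i \colon P_i \to P_n$ sends $y$ to the image of the tuple with $y$ in coordinate $i$ and zeros elsewhere. The projection $y \mapsto y_i$ is a reduction on $\down z$ for each $z \in P_n$ other than $1_n$. Observe that $x = \bigvee_{i<n} \iota_i(x_i)$ for $x \neq 1_n$.

\begin{lemma}[Decomposition] \label{lemma: decomposition}
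If $x \in P_n$ and $X$ covers $\nu(x)$, then $x$ is the join of a set of elements whose values refine $X$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $x \neq 1_n$, decompose each $x_i$ and apply $\iota_i$. If $x = 1_n$, then either $p_n$ lies below an element of $X$, or $1_n$ is the join of the elements $\iota_i(1_i)$ such that $i < n$ and $p_i$ lies below an element of $X$.
\end{proof}

\begin{lemma}[Comparison] \label{lemma: comparison}
If $p_n \leq p_m$, then there is a reduction $h_{m,n} \colon P_m \to P_n$ with $h_{m,n}(1_m) = 1_n$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $n$ at once. For $s < m$ define a reduction $k_s \colon P_s \to P_n$ as follows. If $p_n \leq p_s$, let $k_s \assign h_{s,n}$. Otherwise let $k_s$ be the pointwise join of the maps $\iota_i \circ h_{s,i}$ such that $i < n$ and $p_i \leq p_s$. Put $g(x) \assign \bigvee_{s<m} k_s(x_s)$ for $x \in P_1 \times \dots \times P_{m-1}$.

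If $x$ is full, then $\set{p_s}{x_s = 1_s}$ covers $p_n$. Either some member of this cover lies above $p_n$, or $p_n$ is covered by the terms $p_i$ with $i < n$ which lie below its members. In both cases $g(x) = 1_n$. Hence $g$ induces a map on $P_m$ which sends $1_m$ to $1_n$ and preserves finite joins. This map does not increase values, because no $k_s$ does and $p_n \leq p_m$.
\end{proof}

Call a set $C \subseteq \bigcup_n P_n$ \emph{closed} if each $C \cap P_n$ is closed under finite joins and $h(z) \in C$ whenever $z \in C$ and $h$ is a reduction defined on $\down z$. For $\ell \in L$ the set $C_\ell \assign \set{x}{\nu(x) \leq \ell}$ is closed. The map $\ell \mapsto C_\ell$ is an order embedding which turns meets into intersections.

\begin{lemma}[Closed sets] \label{lemma: closed}
Each closed set has the form $C_\ell$.
\end{lemma}

\begin{proof}
Let $C$ be closed and let $\ell \assign \bigvee \set{p_m}{1_m \in C}$. We claim that $p_n \leq \ell$ implies $1_n \in C$. If $p_n \leq p_m$ for some $1_m \in C$, this is Lemma~\ref{lemma: comparison}. Otherwise $p_n$ is covered by earlier terms $p_i$ which lie below such terms $p_m$. Then each of the elements $1_i$ lies in $C$, and so does the join $1_n$ of the elements $\iota_i(1_i)$. Thus $C$ and $C_\ell$ contain the same top elements. An element $x \neq 1_n$ of $P_n$ lies in a closed set if and only if all of its coordinates do, so $C = C_\ell$ by induction on $n$.
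\end{proof}

In what follows we represent $x \in P_n$ by the set $H_x \assign P_n \setminus \up x$. The map $x \mapsto H_x$ is injective, $H_0 = \emptyset$, and $H_{x \vee y} = H_x \cup H_y$.

\section{Logical classes of upsets of Boolean algebras}

We now embed $L$ into $\Lambda(\BA{2})$. A \emph{graph} is a non-empty finite set with a symmetric relation, possibly with loops. We identify a graph $G$ with the powerset algebra of its vertices equipped with the upset of all sets which meet every edge. Since $2$-filters are precisely the intersections of prime $2$-filters~\cite[Section~3]{prenosil}, these are, up to isomorphism, the structures in $\BA{2}$ on non-trivial finite algebras. A logical subclass of $\BA{2}$ is therefore determined by its graphs.

\begin{fact} \label{fact: graphs}
A loopless graph $G$ lies in the class generated by a family of graphs if and only if each edge of $G$ is the image of an edge under a graph homomorphism from a member of the family to $G$.
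\end{fact}

\begin{proof}
Non-trivial finite Boolean algebras are retracts of finite free ones, so Fact~\ref{fact: separation} applies. Homomorphisms from the algebra of $G$ to that of $G'$ are the maps $f^{-1}$ for functions $f \colon G' \to G$. The maximal undesignated sets of $G$ are the complements of edges. The map $f^{-1}$ preserves designated sets if and only if $f$ preserves edges. In that case it separates the complement of an edge $e$ if and only if $f$ sends some edge onto $e$.
\end{proof}

\begin{lemma}[Rigid graphs] \label{lemma: rigid}
There are loopless graphs $D_n$, each with distinct non-edges $e_a$ for $a \in P_n$, with the following property. Let $D_n(H)$ be $D_n$ with the edges $e_a$ for $a \in H$ added, and let $T_n \assign D_n(P_n)$. If $f \colon D_n \to T_m$ is a homomorphism, then $m = n$ and $f$ is the identity.
\end{lemma}

\begin{proof}
Take the cycle on $\{0, \dots, 14\}$ with the chords $\{0,5\}$ and $\{2,9\}$, and let $I$ be its loopless complement. The cycle with chords has no triangles. It has no non-trivial automorphisms, since its vertices of degree three cut the cycle into arcs of distinct lengths $2, 3, 4, 6$. Removing any vertex from it leaves a graph with a perfect matching. Hence $I$ is not $7$-colourable, but its proper induced subgraphs are. Each endomorphism of $I$ is thus surjective, so it is the identity. Moreover, any three vertices of $I$ have a common neighbour. Therefore any two edges of $I$ are linked by a sequence of triangles in which consecutive triangles share an edge.

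Let $D_n$ be a chain of copies $I_0, \dots, I_N$ of $I$, where $N \geq 4|P_n|$ is different for different~$n$. We glue vertex $2$ of $I_0$ to vertex $3$ of $I_1$, vertex $0$ of $I_k$ to vertex $1$ of $I_{k+1}$ for $1 \leq k \leq N-2$, and vertex $4$ of $I_{N-1}$ to vertex $5$ of $I_N$. The pairs $e_a$ join vertex $6$ of $I_{4j}$ to vertex $6$ of $I_{4j+2}$ for $0 \leq j < |P_n|$. They are disjoint and join vertices at distance at least $3$, so each triangle of $T_n$ lies in a single copy of $I$.

A homomorphism $D_n \to T_m$ therefore maps each copy of $I$ identically onto a copy of~$I$. The first gluing forces $I_0 \mapsto I_0$ and $I_1 \mapsto I_1$. The middle ones force $I_k \mapsto I_k$ for $k < N$, and the last one forces the two chains to have the same length.
\end{proof}

\begin{theorem}[Embedding into $\Lambda(\BA{2})$] \label{thm: ba}
Each sequentially lower bounded lattice is isomorphic to a complete sublattice of $\Lambda(\BA{2})$.
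\end{theorem}

\begin{proof}
Let $\class{D}$ be the class generated by all the graphs $D_n(H)$ with $|H| \leq 1$. For a homomorphism $f \colon G \to T_n$, let $\hit(f)$ be the set of $a \in P_n$ such that $e_a$ is the image of an edge. Call a graph $G \in \class{D}$ \emph{$\ell$-good} if for each $n$ and each homomorphism $f \colon G \to T_n$ we have $\hit(f) = H_x$ for some $x \in P_n$ with $\nu(x) \leq \ell$. Let $\K_\ell$ be the class generated by the $\ell$-good graphs.

Each graph $G \in \K_\ell$ is $\ell$-good. Indeed, if $f \colon G \to T_n$, then $G$ is loopless. By Fact~\ref{fact: graphs} the set $\hit(f)$ is a union of sets $\hit(f \circ g)$, where $g$ maps an $\ell$-good graph to $G$, and the permitted sets $H_x$ are closed under unions. It follows that $\ell \mapsto \K_\ell$ preserves non-empty meets. It is also injective: by Lemma~\ref{lemma: rigid}, the graph $D_n(H_{1_n})$, which lies in $\class{D}$, is $\ell$-good if and only if $p_n \leq \ell$.

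Before turning to joins, consider any $G \in \class{D}$ with a homomorphism $f \colon G \to T_n$. Each edge of $G$ is the image of an edge under some $g \colon D_m(H) \to G$ with $|H| \leq 1$. By Lemma~\ref{lemma: rigid}, $m = n$ and $f \circ g$ is the identity. The same argument applies to any other homomorphism from $G$ to any $T_{n'}$. So if $G$ has an edge, then all such homomorphisms go to $T_n$ and agree with $f$ on the non-isolated vertices.

Now let $G \in \K_\ell$, where $\ell = \bigvee_i \ell_i$. If $G$ has no edges or maps to no $T_n$, then $G \in \K_0$. Otherwise take $f \colon G \to T_n$ with $\hit(f) = H_x$ and $\nu(x) \leq \ell$. By Lemma~\ref{lemma: decomposition} we can write $x = x_1 \vee \dots \vee x_r$ with $r \geq 1$, where each $\nu(x_j)$ lies below some $\ell_i$. Let $G_j$ be obtained from $G$ by deleting the edges which $f$ sends to edges $e_a$ with $a \notin H_{x_j}$. No edge of a copy $g[D_n]$ is deleted, so $G_j \in \class{D}$ by Fact~\ref{fact: graphs}. By the previous paragraph, each homomorphism from $G_j$ to some $T_{n'}$ hits exactly $H_{x_j}$. Hence $G_j$ lies in some $\K_{\ell_i}$. Each edge of $G$ is an edge of some $G_j$, so $G \in \bigvee_i \K_{\ell_i}$.
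\end{proof}

\section{Logical classes of upsets of meet semilattices}

The argument for semilattices has to be different, because a homomorphism can always collapse the whole semilattice to a single designated element. We first locate the part of $\Lambda(\SL{\infty})$ where complications can occur.

\subsection{Upsets as complexes}

The free semilattice over a finite set $V$ consists of the non-empty subsets of $V$ under union. An upset of it is a family of non-empty sets closed under non-empty subsets. We call such a family a \emph{complex} and its members \emph{faces}. The other non-empty subsets of $V$ are \emph{non-faces}. (Singletons need not be faces.) A \emph{morphism} of complexes assigns a non-empty set of vertices $h(u)$ to each vertex $u$ in such a way that $h[\tau] \assign \bigcup_{u \in \tau} h(u)$ is a face whenever $\tau$ is. It separates $\sigma$ if $h[\sigma]$ is a non-face.

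To apply Fact~\ref{fact: separation} to a complex, it suffices to separate its minimal non-faces. For $n \geq 1$ a complex lies in $\SL{n}$ if and only if all of its minimal non-faces have at most $n$ elements. Each minimal non-face of size at most $n$ is separated by a member of $\SL{n}$, namely the complex in which it is the only minimal non-face. We abbreviate $\sigma \setminus \{u\}$ by $\sigma - u$.

\begin{fact} \label{fact: selection}
Let $\sigma$ be a minimal non-face, let $h$ be a morphism, and let $\tau \subseteq h[\sigma]$ be a minimal non-face. Then $|\sigma| \leq |\tau|$. If $|\sigma| = |\tau|$, then there is a single-valued morphism which maps $\sigma$ onto $\tau$.
\end{fact}

\begin{proof}
For each $u \in \sigma$ pick $g(u) \in \tau \setminus h[\sigma - u]$. These elements are distinct and $g(u) \in h(u)$. For the other vertices $u$ pick any $g(u) \in h(u)$.
\end{proof}

An \emph{apex} of a minimal non-face $\sigma$ is a vertex $w$ such that $(\sigma - u) \cup \{w\}$ is a face for each $u \in \sigma$. Let $\SLplus{n}$ be the class axiomatized by the rule obtained from $n$-adjunction by conjoining a new variable $z$ to each premise and to the conclusion. Then $\SL{n} \subseteq \SLplus{n} \subseteq \SL{n+1}$.

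\begin{fact} \label{fact: bottom}
Let $\sigma$ be a minimal non-face of size $n$ of a complex in a logical class $\K$.
\begin{enumerate}[(i)]
\item If $\sigma$ has an apex, then $\SL{n} \subseteq \K$.
\item If $n \geq 2$, then $\SL{n-1} \subseteq \K$.
\end{enumerate}
The only logical classes which do not contain $\SL{2}$ are the trivial class, $\SL{0}$, $\SL{1}$, and~$\SLplus{1}$.
\end{fact}

\begin{proof}
Let $\tau$ be a minimal non-face of another complex. If $|\tau| \leq n$ and $w$ is an apex of $\sigma$, send the vertices of $\tau$ to the blocks of a partition of $\sigma$, and all other vertices to $w$. If $|\tau| < n$, pick $w \in \sigma$, send the vertices of $\tau$ to the sets $B \cup \{w\}$ for the blocks $B$ of a partition of $\sigma - w$, and all other vertices to $w$. In both cases we obtain a morphism which separates $\tau$.

Suppose that $\SL{2} \nsubseteq \K$. By (i) and (ii), each complex in $\K$ is a disjoint union of simplices, possibly with further vertices which are not faces. These are precisely the complexes in $\SLplus{1}$. Any one of them with at least two simplices separates the non-faces of all the others, and so generates $\SLplus{1}$. If $\K$ contains no such complex, then $\K \subseteq \SL{1}$. By (i), either $\K = \SL{1}$, or each complex in $\K$ is empty or total. In the last case $\K$ is $\SL{0}$ or trivial.
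\end{proof}

The conjecture of~\cite[Section~6]{prenosil} amounts to saying that $\Lambda(\SL{\infty})$ is a countable chain.

\begin{fact} \label{fact: instances}
Each substitution instance of $n$-adjunction either holds in $\SL{\infty}$ or axiomatizes $\SL{n}$ or $\SLplus{n}$.
\end{fact}

\begin{proof}
Call a variable private if it occurs in exactly one of the $n+1$ substituted terms. The other variables occur in every premise. If some term has no private variable, then one premise is equivalent to the conclusion. Otherwise, identify the private variables of each term, and identify all the non-private variables, if there are any. The result is the rule which defines $\SL{n}$ or $\SLplus{n}$, and the given instance is in turn equivalent to an instance of that rule.
\end{proof}

\subsection{Encoding reductions by homomorphisms}

We return to the lattices $P_n$ of Subsection~\ref{subsec: representing}. Call a map $f \colon P_n \to P_m$ \emph{admissible} if for each $y \in P_m$ the set $f^{-1}[\up y]$ is either empty or of the form $\up x$ with $\nu(x) \leq \nu(y)$. Identity maps and composites of admissible maps are admissible. For $\ell \in L$ define a ternary relation on each $P_n$:
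\begin{align*}
  R_\ell(a,b,c) \iff \text{each $x \leq a \wedge b$ with $\nu(x) \leq \ell$ lies below $c$.}
\end{align*}

\begin{fact} \label{fact: admissible}
Admissible maps preserve each $R_\ell$. Conversely, if $f \colon P_n \to P_m$ preserves $R_\ell$ for each $\ell \in \nu[P_m]$, then $f$ is admissible.
\end{fact}

\begin{proof}
Let $f$ be admissible, let $R_\ell(a,b,c)$ hold, and let $y \leq f(a) \wedge f(b)$ with $\nu(y) \leq \ell$. Then $f^{-1}[\up y] = \up x$, where $x \leq a \wedge b$ and $\nu(x) \leq \ell$. Hence $x \leq c$ and $y \leq f(c)$.

Conversely, let $\ell \assign \nu(y)$ and suppose that $F \assign f^{-1}[\up y]$ is non-empty. If $a, b \in F$ and $R_\ell(a,b,c)$, then $c \in F$. In particular $F$ is a filter, say $F = \up x$. Let $x'$ be the join of the elements below $x$ with value at most $\ell$. Then $R_\ell(x,x,x')$, so $x = x'$ and $\nu(x) \leq \ell$.
\end{proof}

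A \emph{coloured digraph} is a non-empty finite set with nine binary relations.

\begin{lemma}[Encoding admissible maps] \label{lemma: digraphs}
There are coloured digraphs $\alg{A}_n$ with $P_n \subseteq A_n$ such that each homomorphism $f \colon \alg{A}_n \to \alg{A}_m$ satisfies $f^{-1}[P_m] = P_n$, and the restrictions of these homomorphisms to $P_n$ are precisely the admissible maps.
\end{lemma}

\begin{proof}
List the values of all elements as $\ell_1, \ell_2, \dots$ and choose $N_1 < N_2 < \dots$ so that $\nu[P_t] \subseteq \set{\ell_i}{i < N_t}$. Let $\alg{M}_t$ consist of a copy of $P_t$ and a \emph{spine} $\{1, \dots, N_t\}$, with three relations. The unary relation $\mathrm{Start}$ holds of $1$. The binary relation $\mathrm{Next}$ holds of the pairs $\pair{i}{i+1}$ and of $\pair{N_t}{N_t}$. The quaternary relation $\mathrm{Rel}$ holds of $\langle i,a,b,c \rangle$ for $a, b, c \in P_t$ if either $i < N_t$ and $R_{\ell_i}(a,b,c)$, or $i = N_t$.

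Let $\alg{B}_n$ be the disjoint union of $P_n$, called the \emph{base}, and of a copy $\alg{M}_{t,f}$ of $\alg{M}_t$ for each $t \leq n$ and each admissible $f \colon P_t \to P_n$. A further binary relation $\mathrm{Proj}$ links the element $a \in P_t$ of $\alg{M}_{t,f}$ to the element $f(a)$ of the base.

Each admissible $g \colon P_n \to P_m$ extends to a homomorphism $\alg{B}_n \to \alg{B}_m$. If $t \leq m$, map $\alg{M}_{t,f}$ identically onto $\alg{M}_{t,gf}$. If $t > m$, map it to $\alg{M}_{m,\mathrm{id}}$, by $gf$ on $P_t$ and by $i \mapsto \min(i, N_m)$ on the spine.

Conversely, consider a homomorphism $\alg{B}_n \to \alg{B}_m$. The base consists of the second coordinates of $\mathrm{Proj}$, and its complement consists of the first coordinates of $\mathrm{Proj}$ and $\mathrm{Next}$, so both are preserved. The spine of $\alg{M}_{n,\mathrm{id}}$ is mapped to the spine of some $\alg{M}_{t,f}$ by $i \mapsto \min(i, N_t)$. The loop at $N_n$ forces $N_t \leq N_n$. By $\mathrm{Rel}$, the copy of $P_n$ in $\alg{M}_{n,\mathrm{id}}$ goes to the copy of $P_t$ in $\alg{M}_{t,f}$ by a map $g$ which preserves $R_{\ell_i}$ for all $i < N_t$. This map is admissible by Fact~\ref{fact: admissible}. By $\mathrm{Proj}$, the homomorphism restricts to the admissible map $fg$ on the base.

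Finally, obtain $\alg{A}_n$ from $\alg{B}_n$ by replacing each tuple of each relation by a new element, with one edge from it to each entry. Colour this edge by the relation and the position, which takes $1 + 2 + 4 + 2 = 9$ colours. The old elements are those with incoming edges and the new ones are those with outgoing edges. Homomorphisms $\alg{A}_n \to \alg{A}_m$ are thus exactly the extensions of homomorphisms $\alg{B}_n \to \alg{B}_m$.
\end{proof}

\subsection{Encoding coloured digraphs by complexes}

Let $S$ be an iterated barycentric subdivision of the boundary of the octahedron, fine enough to contain $21$ vertices $s_1, t_1, \dots, s_9, t_9, w_1, w_2, w_3$ at pairwise distance at least $5$. We write $S$ also for its vertex set. Each clique of $S$ is a face. Fix a triangle $\sigma$ of $S$. Its vertices have the distinct degrees $4$, $6$, and at least $8$. An automorphism of $S$ which maps $\sigma$ onto itself therefore fixes $\sigma$ pointwise, and so it is the identity.

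Let $S^+$ be the graph of $S$ with the edges $\{s_i, t_i\}$ added. It has the same triangles as $S$. A \emph{pin} is a pair of vertices at distance at least $3$ in $S^+$. Each vertex belongs to at least two pins, since it is within distance $2$ of at most one of $w_1, w_2, w_3$.

Given a coloured digraph $\alg{A}$, form a graph whose vertices are the pins and the elements of $A \times S$. Its edges join
\begin{enumerate}[(a)]
\item $\pair{a}{u}$ to $\pair{a}{u'}$ if $u$ and $u'$ are adjacent in $S$,
\item $\pair{a}{s_i}$ to $\pair{b}{t_i}$ if $\pair{a}{b}$ lies in the $i$-th relation of $\alg{A}$,
\item the pin $\{u,u'\}$ to $\pair{a}{u}$ and to $\pair{a}{u'}$ for each $a \in A$.
\end{enumerate}
Edges of types (a) and (b) project to edges of $S^+$. Hence no pin lies in a triangle, and each triangle lies in one of the disjoint spheres $\{a\} \times S$. Put $\sigma_a \assign \{a\} \times \sigma$. For $H \subseteq A$, let $E(\alg{A}, H)$ be the complex of all cliques of this graph except the triangles $\sigma_a$ with $a \in H$. Its minimal non-faces are the non-edges and these \emph{hollow} triangles, so it lies in $\SL{3}$.

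\begin{lemma}[Sphere lemma] \label{lemma: sphere}
Let $a \in H$. Then $E(\alg{A}', H')$ separates the non-face $\sigma_a$ of $E(\alg{A}, H)$ if and only if there is a homomorphism $f \colon \alg{A} \to \alg{A}'$ with $a \in f^{-1}[H'] \subseteq H$.
\end{lemma}

\begin{proof}
Given $f$, fix the pins and send $\pair{b}{u}$ to $\pair{f(b)}{u}$. This morphism separates $\sigma_a$.

Conversely, Fact~\ref{fact: selection} yields a single-valued morphism $g$ which maps $\sigma_a$ onto some $\sigma_{a'}$ with $a' \in H'$. It maps cliques to cliques, so it is a simplicial map between the two clique complexes. Consider the $2$-cycle modulo $2$ formed by all triangles of $\{a\} \times S$. Its image is a $2$-cycle which contains $\sigma_{a'}$, because the triangles other than $\sigma_a$ are faces of $E(\alg{A},H)$ and cannot be mapped onto $\sigma_{a'}$. A $2$-cycle in a disjoint union of spheres which contains one triangle of a sphere contains all of them. By counting triangles and vertices, $g$ maps $\{a\} \times S$ isomorphically onto $\{a'\} \times S$. Hence $g\pair{a}{u} = \pair{a'}{u}$ for all $u \in S$.

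The image of a pin $\{u,u'\}$ is equal or adjacent to both $\pair{a'}{u}$ and $\pair{a'}{u'}$. Since $u$ and $u'$ are at distance at least $3$ in $S^+$, the only such vertex is $\{u,u'\}$. So $g$ fixes the pins. Each vertex $\pair{b}{u}$ is adjacent to two distinct pins containing $u$. Pins are pairwise non-adjacent, so $g\pair{b}{u}$ has second coordinate $u$. The edges of type (a) and the connectedness of $S$ now show that $g\pair{b}{u} = \pair{f(b)}{u}$ for some function $f$. The edges of type (b) show that $f$ is a homomorphism. If $b \notin H$, then $\sigma_b$ is a face, so $f(b) \notin H'$. Finally, $f(a) = a' \in H'$.
\end{proof}

\subsection{The main theorem}

We can now recover $L$ from an interval of $\Lambda(\SL{3})$.

\begin{theorem}[Mapping onto $L$] \label{thm: sl}
Each sequentially lower bounded lattice is a complete homomorphic image of an interval $[\SL{2}, \K^*]$ of $\Lambda(\SL{3})$.
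\end{theorem}

\begin{proof}
For $x \in P_n$ put $E_x \assign E(\alg{A}_n, H_x)$. Let $\K_\ell$ be the class generated by $\SL{2}$ and by the complexes $E_x$ with $\nu(x) \leq \ell$, and let $\K^* \assign \K_1$, where $1$ is the top of $L$. For $\K \in [\SL{2}, \K^*]$ define $\tr \K \assign \set{x}{E_x \in \K}$. Members of $\SL{2}$ separate all non-edges and no hollow triangles, so only hollow triangles need to be considered below.

We first show that $\tr \K$ is closed. It contains each zero, since $E_0 \in \SL{2}$. It is closed under joins, since each hollow triangle of $E_{x \vee y}$ is separated by the identity map to $E_x$ or to $E_y$. Now let $z \in P_m \cap \tr \K$ and let $h \colon \down z \to P_n$ be a reduction. Define $f \colon P_n \to P_m$ by $f(a) \assign \bigvee \set{y \leq z}{h(y) \leq a}$. Then $f^{-1}[\up y] = \up h(y)$ for $y \leq z$ and $f^{-1}[\up y] = \emptyset$ otherwise. Thus $f$ is admissible and $f^{-1}[H_z] = H_{h(z)}$. By Lemmas~\ref{lemma: digraphs} and~\ref{lemma: sphere}, $E_z$ separates each hollow triangle of $E_{h(z)}$, so $h(z) \in \tr \K$.

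By Lemma~\ref{lemma: closed} we have $\tr \K = C_{\pi(\K)}$ for a unique $\pi(\K) \in L$. The map $\pi$ preserves non-empty meets. To see that it is surjective and preserves joins, we use the following claim:
\begin{align*}
  \parbox{0.8\textwidth}{if $x \in P_n$, $H \subseteq H_x$, and $E(\alg{A}_n, H) \in \K_\ell$, then $H = H_{x'}$ for some $x' \in P_n$ with $\nu(x') \leq \ell$.} \tag{$*$}
\end{align*}
Indeed, each $\sigma_a$ with $a \in H$ is separated by some $E_y$ with $\nu(y) \leq \ell$. The two lemmas give an admissible map $f$ with $a \in f^{-1}[H_y] \subseteq H$. The set $f^{-1}[\up y]$ contains $\up x$, so it has the form $\up x_a$ with $\nu(x_a) \leq \ell$. Hence $a \in H_{x_a} \subseteq H$, and we may take $x' \assign \bigvee_{a \in H} x_a$.

The case $H = H_x$ of ($*$) shows that $\tr \K_\ell = C_\ell$, so $\pi$ is surjective. Now let $x \in P_n \cap \tr \bigvee_i \K^i$, where the classes $\K^i$ form a non-empty family in the interval, and let $a \in H_x$. The non-face $\sigma_a$ of $E_x$ is separated by a member of some $\K^i$. Taking the preimage, we obtain a complex $Y \in \K^i$ on the vertex set of $E_x$ which contains $E_x$ but not $\sigma_a$. Let $H \assign \set{b \in A_n}{\sigma_b \notin Y}$. Then $a \in H \subseteq H_x$. The identity map to $Y$ separates all hollow triangles of $E(\alg{A}_n, H)$, so this complex lies in $\K^i \subseteq \K^*$. By ($*$) we have $H = H_{x'}$ for some $x'$, and $x' \in \tr \K^i$. Letting $a$ vary, we find that $x$ is a join of elements of the sets $\tr \K^i$. Hence $\nu(x) \leq \bigvee_i \pi(\K^i)$. It follows that $\pi(\bigvee_i \K^i) = \bigvee_i \pi(\K^i)$.
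\end{proof}

\begin{theorem}[Universality] \label{thm: main}
The following are equivalent for each algebraic lattice~$L$:
\begin{enumerate}[(i)]
\item $L$ is sequentially lower bounded,
\item $L$ is isomorphic to a complete sublattice of $\Lambda(\BA{\infty})$,
\item $L$ is a complete homomorphic image of an interval of $\Lambda(\SL{\infty})$.
\end{enumerate}
We may equivalently use $\BA{2}$ in (ii) and $\SL{3}$ in (iii).
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) and (i) $\Rightarrow$ (iii): Theorems~\ref{thm: ba} and~\ref{thm: sl}. (ii) $\Rightarrow$ (i) and (iii) $\Rightarrow$ (i): Facts~\ref{fact: examples} and~\ref{fact: closure}, since intervals are complete sublattices.
\end{proof}

\begin{corollary}
Conditions (ii) and (iii) hold for the lattice of logical subclasses of each logical class over a locally finite variety, and for the lattice of subquasivarieties of each locally finite quasivariety.
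\end{corollary}

\begin{corollary}
The lattices $\Lambda(\BA{2})$ and $\Lambda(\SL{3})$ have cardinality $2^{\aleph_0}$ and contain a countably generated free lattice. In particular, continuum many finitary filter subclasses of $\SL{\infty}$ are not axiomatized by substitution instances of the $n$-adjunction rules.
\end{corollary}

\begin{proof}
There are only countably many rules, and the powerset of $\omega$ has a lower basis. The countably generated free lattice embeds into a countable product of finite lower bounded lattices~\cite[Chapter~II]{fjn}, and free sublattices lift along surjective homomorphisms. The last claim follows from Fact~\ref{fact: instances}.
\end{proof}

\subsection{An obstruction to embeddings}

Could we use sublattices in condition (iii) as well? Let $U$ be the lattice of all families of subsets of $\{1,2,3\}$ closed under finite unions, including the empty union. Its atoms $\{\emptyset, A\}$, listed by increasing size of $A$, give a lower basis. So $U$ embeds into $\Lambda(\BA{2})$.

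\begin{theorem} \label{thm: no embedding}
The lattice $U$ does not embed into $\Lambda(\SL{\infty})$.
\end{theorem}

\begin{proof}
Suppose that it does. Let $\class{P}, \class{A}, \class{B}, \class{C}$ be the images of the atoms given by $\{1,2,3\}$, $\{1,2\}$, $\{3\}$, $\{1,3\}$. Then
\begin{align*}
  (\class{A} \vee \class{B}) \cap (\class{A} \vee \class{C}) & = \class{A} \vee \class{P}, & \class{P} \cap (\class{B} \vee \class{C}) & \subseteq \class{A}, & \class{P} \cap \class{A} & \subseteq \class{B}.
\end{align*}
Since $\class{A}$ and $\class{P}$ are incomparable, $\SL{2} \subseteq \class{A}$ by Fact~\ref{fact: bottom}. Write $Y^{\K}$ for the least complex in $\K$ which contains $Y$ and has the same vertex set. Then $Y \in \K \vee \K'$ if and only if $Y = Y^{\K} \cap Y^{\K'}$.

Pick a complex $Y \in \class{P} \setminus \class{A}$ which is maximal among such complexes on its vertex set. Since $Y \notin \class{B} \vee \class{C}$, there is a minimal set $\tau \in (Y^{\class{B}} \cap Y^{\class{C}}) \setminus Y$. It is a minimal non-face of $Y$, and $\tau \notin Y^{\class{A}}$ because $Y \in \class{A} \vee \class{B}$. Let $Z$ be the result of gluing $Y$ (the left side) to a copy of $Y^{\class{A}}$ (the right side) along the vertices of $\tau$.

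We claim that $Z \in \class{A} \vee \class{B}$. A non-face contained in neither side includes a two-element non-face, so it is separated by $\SL{2}$. A non-face on either side which corresponds to a non-face of $Y^{\class{A}}$ is separated by folding $Z$ onto $Y^{\class{A}}$. Any other non-face lies on the left and is a non-face of $Y^{\class{B}}$. It is separated by the morphism to $Y^{\class{B}}$ which fixes the left side and sends all other vertices to one vertex of $\tau$. Similarly $Z \in \class{A} \vee \class{C}$, so $Z \in \class{A} \vee \class{P}$.

Pick $\rho \in Y^{\class{A}} \setminus Y$, viewed as a set on the left. Then $\rho \in Z^{\class{A}}$, so $\rho \notin Z^{\class{P}}$. The left side of $Z^{\class{P}}$ is therefore in $\class{P} \setminus \class{A}$. By maximality it equals $Y$, so $\tau \notin Z^{\class{P}}$. The right side of $Z^{\class{P}}$ lies in $\class{P}$ and properly contains a copy of $Y$. By maximality it lies in $\class{P} \cap \class{A} \subseteq \class{B}$. It thus contains the copy of $Y^{\class{B}}$, so $\tau \in Z^{\class{P}}$, a contradiction.
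\end{proof}

\section{Classes generated by finite semilattices}

We finally determine which upsets of finite semilattices have a tractable logic. Let $\mathcal{Z}$ be a finite relational structure of finite signature, and let $\mathrm{CSP}(\mathcal{Z})$ be the problem of deciding whether a finite structure maps homomorphically to $\mathcal{Z}$. A \emph{cyclic polymorphism} is a homomorphism $\mathcal{Z}^p \to \mathcal{Z}$ with $p \geq 2$ which is invariant under cyclic shifts of its arguments. A \emph{$k$-strategy} on an instance is a non-empty family of partial homomorphisms to $\mathcal{Z}$ with domains of size at most $k$, closed under restrictions, in which each member with a smaller domain extends to any further element. We say that $\mathcal{Z}$ has \emph{bounded width} if for some $k$ each instance with a $k$-strategy maps to $\mathcal{Z}$.

We use the following consequence of~\cite{bjk,larose+zadori,barto+kozik}: \emph{if $\mathcal{Z}$ has no cyclic polymorphism, then $\mathrm{CSP}(\mathcal{Z})$ is $\mathsf{NP}$-complete and $\mathcal{Z}$ does not have bounded width.} The proof of the next lemma is modelled on the decisive coalition proof of Arrow's theorem.

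\begin{lemma} \label{lemma: arrow}
Let $n \geq 3$, let $Z$ be a complex in which no minimal non-face of size $n$ has an apex, and let $\sigma$ be a minimal non-face of size $n$. Equip the vertex set of $Z$ with the relation ``$\{u_1, \dots, u_n\}$ is a face'' and with the unary relations $\{u\}$ for $u \in \sigma$. The resulting structure $\mathcal{Z}$ has no cyclic polymorphism.
\end{lemma}

\begin{proof}
Let $f$ be a cyclic polymorphism of arity $p$. Consider arrays with $n$ rows $r_1, \dots, r_n \in \sigma^p$. A column is \emph{rainbow} if it contains all of $\sigma$. An array is \emph{bad} if $\{f(r_1), \dots, f(r_n)\}$ is a non-face. Each bad array has a rainbow column. Any $n-1$ rows are mapped to a face, so a bad array is mapped onto a minimal non-face of size $n$. This non-face has no apex. Therefore, given a bad array and any $r \in \sigma^p$, we can replace some row by $r$ so that the array stays bad.

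The array with $n$ distinct constant rows is bad. Take a bad array with the fewest rainbow columns, one of them being column $j$. Let $r$ agree with $r_2$ in column $j$ and with $r_1$ elsewhere. If there were a second rainbow column, then replacing any row by $r$ would reduce the number of rainbow columns. So $j$ is the only one.

Now obtain $r$ from $r_i$ by changing its entry in a column $k \neq j$, in such a way that the new entry together with the old column does not exhaust $\sigma$. Replacing a row other than $r_i$ by $r$ leaves no rainbow column, so replacing $r_i$ by $r$ keeps the array bad. Since $n \geq 3$, such changes lead from any non-rainbow column to any other, by way of constant columns. Hence every array with the same column $j$ and no other rainbow column is bad.

Choose such an array in which $r_2$ is a cyclic shift of $r_1$ and the remaining rows agree with $r_1$ outside column $j$. It is bad, but $f(r_1) = f(r_2)$, a contradiction.
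\end{proof}

\begin{theorem}[Dichotomy] \label{thm: dichotomy}
Let $\K$ be generated by a finite structure in $\SL{\infty}$. If $\K$ is trivial, $\SLplus{1}$, or one of the classes $\SL{n}$, then it is finitely axiomatizable and the validity of rules in $\K$ is decidable in polynomial time. Otherwise $\K$ is not finitely axiomatizable and the validity of rules in $\K$ is $\mathsf{coNP}$-complete.
\end{theorem}

\begin{proof}
A rule holds in $\SL{n}$ for $n \geq 1$ if and only if any $n$ or fewer variables of its conclusion occur together in a premise. It holds in $\SLplus{1}$ if and only if the variables of the conclusion lie in one connected component of the premises. The remaining two listed classes are obvious.

Suppose that $\K$ is not listed. Passing to a free semilattice, we may assume that $\K$ is generated by a complex $Z$. Let $n$ be the largest size of a minimal non-face of $Z$. By Fact~\ref{fact: bottom}, $n \geq 3$ and no minimal non-face of size $n$ has an apex. Preorder the minimal non-faces of size $n$ by putting $\tau \preceq \tau'$ if a single-valued endomorphism of $Z$ maps $\tau$ onto $\tau'$. Let $\sigma$ be maximal, and let $\mathcal{Z}$ be as in Lemma~\ref{lemma: arrow}.

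Consider an instance $\mathcal{X}$ of $\mathrm{CSP}(\mathcal{Z})$. We may assume that no element lies in two of its unary relations, since otherwise it has neither a solution nor a strategy. Form the disjoint union of $Z$ with the complex generated by the $n$-tuples of $\mathcal{X}$, and identify each element in the unary relation for $u \in \sigma$ with $u$. Call the result $X$. Since $Z \in \SL{n}$, each solution of $\mathcal{X}$ extends to a morphism $X \to Z$ which fixes $Z$, and thus separates $\sigma$. Conversely, suppose that some morphism $X \to Z$ separates $\sigma$. By Fact~\ref{fact: selection} there is a single-valued one, which maps $\sigma$ onto some $\tau \succeq \sigma$. By maximality we may compose it with an endomorphism so that it permutes $\sigma$. Composing further with a power of its restriction to $Z$, we make it fix $\sigma$ pointwise, which gives a solution.

Hence $\mathcal{X}$ has a solution if and only if the rule $X \vdash \sigma$ fails in $Z$. By Lemma~\ref{lemma: arrow}, validity in $\K$ is $\mathsf{coNP}$-hard. It is clearly in $\mathsf{coNP}$.

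Now suppose that $\K$ is axiomatized by rules with at most $k$ variables. We show that $\mathcal{Z}$ has bounded width, contrary to Lemma~\ref{lemma: arrow}. Let $\mathcal{X}$ have an $(n+k)$-strategy. Extend its members by the identity on $Z$ to partial maps on the vertices of $X$. Declare a non-empty set of vertices to be a face of $X'$ if each of its non-empty subsets of size at most $n$ is sent to a face of $Z$ by every such map defined on it. The restriction and extension properties give $X \subseteq X'$, and clearly $\sigma \notin X'$.

Suppose that a rule with at most $k$ variables fails in $X'$ under a valuation $h$. Some set $\tau$ of size at most $n$, contained in the value of the conclusion, is sent to a non-face by a member $f$ of the strategy. Replace each $h(x)$ by $h(x) \cap \tau$, or by one of its own elements if this intersection is empty. The valuation now involves at most $n + k$ vertices, so we may restrict and extend $f$ to be defined on all of them. As $Z \in \SL{n}$, the map $f$ sends the value of each premise to a face. The rule therefore fails in $Z$. This shows that $X' \in \K$. Hence $Z$ separates $\sigma$ in $X'$, and so in $X$, and $\mathcal{X}$ has a solution.
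\end{proof}

Two questions remain open. We do not know which finite lattices embed into $\Lambda(\SL{\infty})$. Nor do we know whether some non-distributive variety of lattices has only countably many logical classes of upsets.

\end{document}
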